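\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\title{\Large The orbit of $V_L^-$ under the automorphism group\\
of the vertex operator algebra $V_L^+$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every even lattice $L$, Shimakura found the orbit of the module $V_L^-$ under
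the automorphism group of $V_L^+$, and deduced that $V_L^+$ has extra automorphisms
exactly when $L$ comes from Construction B or is the $E_8$-lattice.
In this article, we give a short proof of both results.
It uses no classification of codes, no theta series identities and no triality on
twisted modules.
\end{abstract}

\section*{Introduction}
Let $V_L$ be the vertex operator algebra (VOA) of a positive-definite even lattice
$L$ of rank $n\ge1$, and let $V_L^\pm$ be the eigenspaces of a lift $\theta$ of the
isometry $-1$.
The group $\Aut(V_L^+)$ permutes the isomorphism classes of irreducible
$V_L^+$-modules.
The stabilizer of the class $[0]^-$ of $V_L^-$ is the subgroup $H_L$ induced by the
centralizer of $\theta$ in $\Aut(V_L)$.
So the orbit $Q_L$ of $[0]^-$ accounts for the automorphisms which are not visible
in $V_L$.

Shimakura determined $Q_L$ for lattices without roots in \cite{Sh1}, and for all
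even lattices in \cite[Theorem 4.3]{Sh2}.
Apart from $[0]^-$, its members of untwisted type come from the cosets of order two
in $L^*/L$ which have $2n$ more vectors of norm $2$ than $L$ has.
Members of twisted type occur only for $E_8$ and for two families of lattices of
rank $8$ and $16$.
The method was later applied to isomorphism problems in \cite{Sh3}, and to
orbifolds of odd prime order of rootless lattices in \cite{LS}.

\medskip

The purpose of this article is to prove this theorem (Theorem \ref{Torbit}) and its
consequence for $\Aut(V_L^+)$ (Corollary \ref{Cextra}) by simpler means.
We keep the plan of \cite{Sh2}: weights and fusion rules restrict the orbit, and the
triality of \cite{FLM} supplies automorphisms.
The four substantial steps are replaced as follows.
\begin{enumerate}[(1)]
\item Construction B is characterized in \cite{Sh2} through a map between sets of
roots, whose injectivity is checked case by case.
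We cancel roots in pairs by a reflection, and obtain an exact formula
(Theorem \ref{TB}).
\item Classes of twisted type are reached in \cite{Sh2} through the action of
triality on twisted modules \cite[Theorem 11.5.1]{FLM}.
We need triality only inside a lattice VOA, where it is given by one $2\times2$
matrix.
Classes of twisted type are then forced into $Q_L$, because the product of two known
members has non-integral weights.
\item For the converse, \cite{Sh2} computes the theta series of $L$ and $L^*$ and a
weight enumerator, and then appeals to the classification of codes of length $16$.
We use Milgram's formula and a count of words of weight $4$ (Lemma \ref{LRM}).
\item For the unimodular lattices of rank $16$, \cite{Sh2} identifies $V_L^+$ with a
lattice VOA by the uniqueness of simple current extensions, and applies the
structure theorem for the automorphism group of a lattice VOA.
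We observe that, of two modules for the Lie algebra $(V_L^+)_1$, one is irreducible
and the other is not (Proposition \ref{P16}).
\end{enumerate}

Beyond standard Lie theory and the constructions of \cite{FLM}, we quote the list of
irreducible $V_L^+$-modules, a few of their fusion rules, Milgram's formula, and the
list of even unimodular lattices of rank $8$ and $16$.
All of these except Milgram's formula are used in \cite{Sh2} as well.
No result of \cite{Sh1,Sh2,Sh3,LS} is assumed.
Arguments adapted from those articles are given in full and credited where they
occur.

\medskip

All VOAs are over $\C$.
We put $\Omega_n=\{1,\dots,n\}$ and regard binary words of length $n$ as subsets of
$\Omega_n$.
Codes are linear, and $C_4$ is the set of words of weight $4$ in a code $C$.
The Reed--Muller code $RM(1,4)$ consists of the affine functions on $\F_2^4$.
The norm of $x\in\R^n$ is $\ip xx$, and $U_2$ is the set of vectors of norm $2$ in
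$U\subset\R^n$.
We write $L^*$ for the dual of $L$.
If $M$ is a module for a VOA $V$ and $g\in\Aut(V)$, then $M\circ g$ is the space $M$
with the vertex operators $Y_M(gv,z)$.
This operation preserves graded dimensions and fusion rules.

\section{Preliminaries}
In this section, we state the facts that we quote and construct the automorphisms
that we need.

\subsection{Lattices and Construction B}\label{SB}
By a {\it frame} we mean vectors $\alpha_1,\dots,\alpha_n\in\R^n$ with
$\ip{\alpha_i}{\alpha_j}=2\delta_{i,j}$.
Given a frame, put $\alpha_c=\sum_{i\in c}\alpha_i$ for $c\subset\Omega_n$, and
\[
\beta=\alpha_{\Omega_n}/4,\qquad\mbox{so that}\qquad
\ip\beta\beta=n/8,\quad \ip\beta{\alpha_i}=1/2.
\]
Constructions A and B attach to a code $C$ of length $n$ the lattices
\[
L_A(C)=\sum_{c\in C}\Z\frac{\alpha_c}2+\sum_{i}\Z\alpha_i,\qquad
L_B(C)=\sum_{c\in C}\Z\frac{\alpha_c}2+\sum_{i,j}\Z(\alpha_i+\alpha_j).
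\]
Each of them is even precisely when $C$ is doubly even, which we assume from now on.
We have $L_A(C)=L_B(C)\cup(\alpha_1+L_B(C))$, and $\beta$ has integral inner
products with the generators of $L_B(C)$.
Hence
\begin{equation}\label{EB}
L_B(C)=\{x\in L_A(C)\mid \ip\beta x\in\Z\}.
\end{equation}
Let $L=L_B(C)$.
Then the frame lies in the coset $\alpha_1+L$, which has order two in $L^*/L$, and
$\beta\in L^*\setminus L_A(C)$.
Moreover $\alpha_c/2\in L$ if and only if $c\in C$.
In particular $2\beta\in L$ if and only if $\Omega_n\in C$.

We also use two classical facts.
The first is Milgram's formula \cite[Appendix 4]{MH}: for a positive-definite even
lattice $L$ of rank divisible by $8$,
\begin{equation}\label{EMilgram}
\sum_{\lambda+L\in L^*/L}e^{\pi\sqrt{-1}\ip\lambda\lambda}=|L^*/L|^{1/2}.
\end{equation}
The second is that the even unimodular lattices of rank $8$ and $16$ are $E_8$,
$E_8\oplus E_8$ and $\Gamma_{16}=D_{16}+\Z(\frac12,\dots,\frac12)$
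(see \cite{CS}).

\subsection{The VOA $V_L^+$ and its modules}\label{SV}
We follow \cite{FLM}.
Let $\hat L$ be the central extension of $L$ by $\langle\kappa\rangle\cong\Z/2\Z$
with commutators $[a,b]=\kappa^{\ip{\bar a}{\bar b}}$.
Let $M(1)$ be the Heisenberg VOA of $\fh=\C\otimes L$; we identify $\fh$ with
$M(1)_1$.
Then $V_L$ is the direct sum, over $\bar a\in L$, of the pairwise inequivalent
irreducible $M(1)$-modules $M(1)\otimes\iota(a)$, where
$\iota(\kappa a)=-\iota(a)$.
The involution $\theta$ is induced by $-1$ on $\fh$ and by
$\theta(a)=a^{-1}\kappa^{\ip{\bar a}{\bar a}/2}$ on $\hat L$.
A character $s\in\Hom(L,\C^\times)$ defines an automorphism of $V_L$, acting as
$s(\bar a)$ on $M(1)\otimes\iota(a)$, and $\theta s=s^{-1}\theta$.
Every isometry of $L$ is the restriction to $\fh$ of an automorphism of $V_L$
\cite[Proposition 5.4.1, Corollary 10.4.8]{FLM}.

Put $K_L=\{a^{-1}\theta(a)\mid a\in\hat L\}$.
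Then $\hat L/K_L$ is a central extension of $L/2L$ by $\langle\kappa\rangle$.
Let $X_L$ be the set of characters $\chi$ of its center with $\chi(\kappa K_L)=-1$.
Each $\chi\in X_L$ is the central character of a unique irreducible module $T_\chi$.
The twisted module $V_L^{T_\chi}$ is the tensor product of a Fock space with
$T_\chi$.
The vertex operator of a vector in $M(1)\otimes\iota(a)$ acts on it as
$A(z)\otimes a$, where $A(z)$ does not depend on $\chi$.
The polynomials of even and odd degree in the Fock space give $V_L^+$-modules
$V_L^{T_\chi,+}$ and $V_L^{T_\chi,-}$.
The lowest weight space of $V_L^{T_\chi,+}$ is $T_\chi$.
For $\bar a\in L_2$, the zero mode of $\iota(a)+\theta\iota(a)$ acts on $T_\chi$ as
$a/2$ (see \cite[Section 9.2]{FLM}).

By \cite{DN,AD}, the isomorphism classes of irreducible $V_L^+$-modules are
\begin{align*}
[\lambda]^\pm&=[V_{\lambda+L}^\pm] &&(\lambda\in L^*\cap(L/2)),\\
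[\mu]&=[V_{\mu+L}] &&(\mu\in L^*\setminus(L/2)),\\
[\chi]^\pm&=[V_L^{T_\chi,\pm}] &&(\chi\in X_L).
\end{align*}
Here $V_{\lambda+L}=V_{\lambda+L}^+\oplus V_{\lambda+L}^-$, and the two summands are
inequivalent.
The classes $[\chi]^\pm$ are of {\it twisted type}, and the others are of
{\it untwisted type}.
The weights of an irreducible module are congruent modulo $\Z$, and the
constructions show the following.
\begin{enumerate}
\item[(W1)] The lowest weight of $[0]^-$ is $1$, and its weight one space has
dimension $n+|L_2|/2$.
\item[(W2)] The weights of $[\lambda]^\pm$ lie in $\ip\lambda\lambda/2+\Z$.
If $\lambda\notin L$ has even norm, then the weight one space has dimension
$|(\lambda+L)_2|/2$.
\item[(W3)] The lowest weights of $[\chi]^+$ and $[\chi]^-$ are $n/16$ and
$n/16+1/2$.
\end{enumerate}
From the fusion rules (\cite{Ab}, \cite[Theorem 5.1]{ADL}) we need the following,
where $\lambda,\lambda'\in L^*\cap(L/2)$ and $\mu\in L^*\setminus(L/2)$.
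\begin{enumerate}
\item[(F1)] $[0]^-\times[\lambda]^\pm=[\lambda]^\mp$, and
$[\lambda]^+\times[\lambda']^+$ is one of $[\lambda+\lambda']^\pm$.
\item[(F2)] $[0]^-$ occurs in $[\mu]\times[\mu]$.
\item[(F3)] If $W_3$ occurs in $W_1\times W_2$, then $W_i$ is of twisted type for an
even number of indices $i\in\{1,2,3\}$.
\end{enumerate}

\subsection{Automorphisms induced from $V_L$}
Let $H_L$ be the image of $C_{\Aut(V_L)}(\theta)$ in $\Aut(V_L^+)$.
By Schur's lemma it is isomorphic to $C_{\Aut(V_L)}(\theta)/\langle\theta\rangle$.
The next two lemmas go back to \cite{Sh1}.
The second is needed only for Corollary \ref{Cextra}.

\begin{lem}\label{Ltw}
For each sign $\varepsilon$, the classes $[\chi]^\varepsilon$, $\chi\in X_L$, are
conjugate under $H_L$.
\end{lem}
\begin{proof}
For $\chi,\chi'\in X_L$, the quotient $\chi'/\chi$ is a character of a subgroup of
$L/2L$.
Extend it to $s\in\Hom(L,\{\pm1\})$.
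Then $s$ commutes with $\theta$.
Composing the twisted vertex operators with $s$ multiplies the action of $a$ on
$T_\chi$ by $s(\bar a)$.
Hence $[\chi]^\varepsilon\circ s=[\chi']^\varepsilon$.
\end{proof}

\begin{lem}\label{Lstab}
An automorphism $g$ of $V_L^+$ fixes $[0]^-$ if and only if $g\in H_L$.
\end{lem}
\begin{proof}
Elements of $H_L$ clearly fix $[0]^-$.
Conversely, let $\phi$ be a linear automorphism of $V_L^-$ with
$\phi Y(v,z)=Y(gv,z)\phi$ for $v\in V_L^+$.
Then $g\oplus\phi$ respects $Y(u,z)w$ when $u\in V_L^+$, and by skew-symmetry also
when $w\in V_L^+$.
For $u,w\in V_L^-$, the expression $g^{-1}Y(\phi u,z)\phi w$ defines a non-zero
intertwining operator.
It is a multiple of $Y(u,z)w$, since $[0]^-\times[0]^-=[0]^+$.
After rescaling $\phi$, the map $g\oplus\phi$ is therefore an automorphism of $V_L$
commuting with $\theta$.
\end{proof}

\subsection{Triality}
The following automorphism is the untwisted part of the triality of
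\cite[Chapter 11]{FLM}; for its description by a diagonal subgroup see also
\cite{DGM}.
The square root in the proof is the usual device for conjugating two lifts of $-1$
(cf.\ \cite[Appendix D]{DGH}).

\begin{lem}\label{Ltri}
Let $L=L_B(C)$ and $N=L_A(C)$.
There is $\sigma\in\Aut(V_N)$ such that
\begin{enumerate}[{\rm (1)}]
\item $\sigma(V_L)=V_N^+$ and $\sigma(V_{\alpha_1+L})=V_N^-$;
\item $\sigma$ preserves $V_L^+$ and permutes $V_L^-$, $V_{\alpha_1+L}^+$,
$V_{\alpha_1+L}^-$ cyclically.
\end{enumerate}
In particular $[\alpha_1]^\pm\in Q_L$.
\end{lem}
\begin{proof}
We take $\hat L$ to be the preimage of $L$ in $\hat N$, so that $\theta$ on $V_N$
extends $\theta$ on $V_L$.
The roots $\pm\alpha_i$ give $n$ commuting copies of $\mathfrak{sl}_2$ in $(V_N)_1$.
Integrating the zero modes of the diagonal copy on each weight space, we obtain a
homomorphism $\rho:SL_2(\C)\to\Aut(V_N)$.
Consider the unit quaternions
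\[
I=\begin{pmatrix}\sqrt{-1}&0\\0&-\sqrt{-1}\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad P=\frac{1+I+J+IJ}2
\]
in $SL_2(\C)$.
Conjugation by $P$ acts as $I\mapsto J\mapsto IJ\mapsto I$.

The automorphism $f=\rho(I)$ is the character
$x\mapsto e^{2\pi\sqrt{-1}\ip\beta x}$ of $N$.
By (\ref{EB}) it is $1$ on $V_L$ and $-1$ on $V_{\alpha_1+L}$.
The automorphism $\rho(J)$ negates every $\alpha_i\in\fh$, so $\theta\rho(J)$ fixes
$M(1)$ pointwise.
Hence $\theta\rho(J)$ is a scalar on each $M(1)\otimes\iota(a)$, and these scalars
form a character of $N$.
Write this character as $s^2$ with $s\in\Hom(N,\C^\times)$.
Then $\rho(J)=\theta s^2=s^{-1}\theta s$.
As $s$ commutes with $f$, conjugation by $\sigma=s\rho(P)s^{-1}$ acts as
\[
f\mapsto\theta\mapsto f\theta\mapsto f.
\]
This gives (1).
It also gives (2), because the four spaces in (2) are the common eigenspaces of $f$
and $\theta$.
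Finally, $\sigma$ is an isomorphism from $M$ to $\sigma(M)\circ\sigma$ for every
$V_L^+$-submodule $M$ of $V_N$, which proves the last assertion.
\end{proof}

\section{Frames and Construction B}
In this section, we prove everything that we need about lattices and codes.
For an even lattice $L$ of rank $n$, put
\[
R_L=\{\lambda+L\mid \lambda\in L^*\cap(L/2),\ |(\lambda+L)_2|=2n+|L_2|\}.
\]
The zero coset does not belong to $R_L$.
The following characterization is due to \cite[Section 2]{Sh2}.

\begin{thm}\label{TB}
For a coset $\lambda+L$ of order two in $L^*/L$, the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $\lambda+L\in R_L$.
\item $\lambda+L$ contains a frame.
\item $L=L_B(C)$ for a doubly even code $C$ and a frame contained in $\lambda+L$.
\end{enumerate}
In particular, $R_L\ne\emptyset$ if and only if $L$ is obtained by Construction B.
\end{thm}
\begin{proof}
Each condition implies $(\lambda+L)_2\neq\emptyset$, so we may assume that the
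lattice $N=L\cup(\lambda+L)$ is even.
For a subspace $U$ of $\R^n$, put
\[
\delta(U)=|(\lambda+L)_2\cap U|-|L_2\cap U|.
\]
Let $\alpha\in(\lambda+L)_2\cap U$.
Any $x\in N_2\cap U$ other than $\pm\alpha$ has $\ip x\alpha\in\{0,\pm1\}$.
The reflection $x\mapsto x-\ip x\alpha\alpha$ permutes those $x$ with
$\ip x\alpha=\pm1$ and moves each of them to the other coset of $L$ in $N$.
Their contributions to $\delta(U)$ cancel, so
$\delta(U)=2+\delta(U\cap\alpha^\perp)$.
Now take a maximal set $\alpha_1,\dots,\alpha_r$ of orthogonal vectors in
$(\lambda+L)_2$, and let $U$ be its orthogonal complement.
Then $(\lambda+L)_2\cap U=\emptyset$, and $r$ applications of the identity give
\[
|(\lambda+L)_2|-|L_2|=2r-|L_2\cap U|.
\]
The right side equals $2n$ if and only if $r=n$.
Thus (1) and (2) are equivalent.

Clearly (3) implies (2).
Let $\alpha_1,\dots,\alpha_n$ be a frame in $\lambda+L$, spanning a lattice $E$.
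Since $E\subset N\subset E^*=E/2$, we have $N=L_A(C)$ for a code $C$, which is
doubly even.
Choose $b\in L^*\setminus N^*$.
Then $\ip bx\in1/2+\Z$ for all $x\in\lambda+L$.
Adding a vector of $E$ to $b$, we arrange that $\ip b{\alpha_i}=\pm1/2$ for all $i$.
Changing the signs of some $\alpha_i$, which does not affect $C$, we get $b=\beta$.
Then $L=L_B(C)$ by (\ref{EB}).
\end{proof}

\begin{note}
Removing orthogonal roots one at a time is reminiscent of Cayley transforms for real
Lie algebras \cite[Chapter VI]{Kn}.
The step from (2) to (3) is a variant of the proof of \cite[Proposition 1.8]{Sh1}.
\end{note}

The exceptional lattices in the main theorem are the following.
\begin{enumerate}[(a)]
\item $L\cong L_B(C)$, where $C$ is doubly even of length $8$ and $\Omega_8\in C$.
\item $L\cong L_B(C)$, where $C$ is doubly even of length $16$ and has a subcode
equivalent to $RM(1,4)$.
\item $L\cong E_8$.
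\end{enumerate}

\begin{lem}\label{Lodd}
In cases {\rm (a)} and {\rm (b)} there are cosets $\lambda+L$, $\lambda'+L$ in $R_L$
such that $\lambda+\lambda'$ has odd norm.
\end{lem}
\begin{proof}
In both cases $\Omega_n\in C$, so the cosets of $\beta$ and $\beta-\alpha_1$ have
order two.
We take $\lambda=\alpha_1$ and use Theorem \ref{TB}.
In case (a), let $\lambda'=\beta-\alpha_1$.
Its coset contains the frame $\{\beta-\alpha_i\mid i\in\Omega_8\}$, and
$\lambda+\lambda'$ has norm $1$.
In case (b), let $\lambda'=\beta$, so that $\lambda+\lambda'$ has norm $5$.
We have $\ip{\beta-\alpha_c/2}{\beta-\alpha_{d}/2}=2-|c+d|/4$.
Hence the vectors $\beta-\alpha_c/2$, where $c$ runs through the $16$ linear
functions in $RM(1,4)$, form a frame in $\beta+L$.
\end{proof}

\begin{lem}\label{LRM}
Let $L=L_B(C)$ have rank $16$.
If $\beta+L\in R_L$, then $C$ has a subcode equivalent to $RM(1,4)$.
\end{lem}
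\begin{proof}
Write $\Omega=\Omega_{16}$.
Since $2\beta\in L$, we have $\Omega\in C$.
With respect to the frame, all coordinates of a vector in $\beta+L$ are odd
multiples of $1/4$, and the norm is $2$ exactly when they are all $\pm1/4$.
So $(\beta+L)_2=\{\beta-\alpha_c/2\mid c\in C\}$.
Each $c\in C_4$ gives eight vectors $\frac12\sum_{i\in c}\pm\alpha_i$ in $L_2$,
namely those with an even number of minus signs.
Hence
\begin{equation}\label{EC}
|C|=32+|L_2|\ge32+8|C_4|.
\end{equation}

Let $D$ be maximal among the subcodes of $C$ which contain $\Omega$ and have no word
of weight $4$.
All words of $D$ other than $\emptyset$ and $\Omega$ have weight $8$.
By maximality, each coset of $D$ in $C$ other than $D$ contains a word $c$ of weight
$4$.
The linear map $d\mapsto d\cap c$ sends $D$ into the space of the eight even subsets
of $c$, and sends $\Omega$ to $c$.
So at least $|D|/8$ words $d\in D$ contain $c$.
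For each such $d\ne\Omega$ the word $c+d$ has weight $4$.
Counting $c$ itself, we find at least $|D|/8$ words of weight $4$ in $c+D$.
Summing over the $|C|/|D|-1$ cosets gives $8|C_4|\ge|C|-|D|$.
By (\ref{EC}), $|D|\ge32$.

Choose four words of $D$ which are independent modulo $\Omega$.
Their indicator functions define a map $\varphi:\Omega\to\F_2^4$.
Every non-zero combination of the four words has weight $8$, so
$\sum_i(-1)^{u\cdot\varphi(i)}=0$ for $u\ne0$.
Therefore
\[
|\varphi^{-1}(v)|=\frac1{16}\sum_{u\in\F_2^4}\sum_{i\in\Omega}
(-1)^{u\cdot(\varphi(i)+v)}=1\qquad(v\in\F_2^4).
\]
Thus $\varphi$ is a bijection, and it identifies the span of $\Omega$ and the four
words with $RM(1,4)$.
\end{proof}

\begin{note}
The statement is one direction of \cite[Lemma 2.7]{Sh2}, and the count (\ref{EC})
appears in \cite{Sh2,Sh3}.
We do not read the subcode off from a frame in $\beta+L$, because the Hadamard code
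given by such a frame need not be linear.
\end{note}

\section{Even unimodular lattices of rank $8$ and $16$}
In this section, we treat the three lattices $E_8$, $E_8\oplus E_8$ and
$\Gamma_{16}$.
For $E_8$ we use an isometry of a sublattice $D_8$, as in \cite[Section 3.1]{Sh2};
the required isomorphism of VOAs is already contained in Lemma \ref{Ltri}.

\begin{pro}\label{P8}
Some automorphism of $V_{E_8}^+$ moves $[0]^-$.
\end{pro}
\begin{proof}
Write $E_8=L_A(C)$, where $C$ is the extended Hamming code, and put $B=L_B(C)$.
By Lemma \ref{Ltri} (1), it is enough to find an automorphism of $V_B$ which moves
the class of $V_{\alpha_1+B}$.
The vector $\beta\in B^*$ has norm $1$ and $2\beta\in B$, so the reflection
$r:x\mapsto x-2\ip x\beta\beta$ preserves $B$.
Let $\hat r\in\Aut(V_B)$ be a lift.
The $\fh$-weights of $V_{\alpha_1+B}\circ\hat r$ form the coset
$r(\alpha_1)+B=\alpha_1-\beta+B$, which differs from $\alpha_1+B$.
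\end{proof}

\begin{pro}\label{P16}
If $L$ is even unimodular of rank $16$, then $[\chi]^+\notin Q_L$ for $\chi\in X_L$.
\end{pro}
\begin{proof}
Write the Lie algebra $\fg=(V_L)_1$ as $\fk\oplus\fp$, where $\fk=(V_L^+)_1$ and
$\fp=(V_L^-)_1$.
The weight one space of $V_L^{T_\chi,+}$ is $T_\chi$.
If $[\chi]^+\in Q_L$, then the $\fk$-modules $\fp$ and $T_\chi$ differ by an
automorphism of $\fk$, so both or neither are irreducible.
We show that exactly one of them is irreducible.
By Section \ref{SV}, the image of $\fk$ in ${\rm End}(T_\chi)$ is spanned by the
elements $a\in\hat L$ with $\bar a\in L_2$.

Let $L=E_8\oplus E_8$.
These elements generate $\hat L$, so $T_\chi$ is irreducible.
The two simple ideals of $\fg$ are $\theta$-stable and both meet $\fp$
non-trivially, so $\fp$ is reducible.

Let $L=\Gamma_{16}$, whose roots are those of $D_{16}$.
The vector $(2,0,\dots,0)\in L$ has even inner product with every root, and inner
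product $1$ with $(\frac12,\dots,\frac12)$.
A preimage in $\hat L$ therefore acts on $T_\chi$ as a non-scalar operator commuting
with $\fk$.
So $T_\chi$ is reducible.
On the other hand $\fg\cong\mathfrak{so}_{32}$, and $\theta$ is a Chevalley
involution, that is, it acts as $-1$ on a Cartan subalgebra.
All such involutions are conjugate.
One of them is conjugation by ${\rm diag}(1^{16},(-1)^{16})$, which negates the
Cartan subalgebra spanned by the matrices $E_{i,i+16}-E_{i+16,i}$.
Hence $\fk\cong\mathfrak{so}_{16}\oplus\mathfrak{so}_{16}$, and
$\fp\cong\C^{16}\otimes\C^{16}$ is irreducible.
\end{proof}

\section{The orbit of $V_L^-$}
In this section, we prove the main theorem, beginning with the classes of untwisted
type.
By (W1), every member of $Q_L$ has lowest weight $1$.

\begin{lem}\label{Lun}
The classes of untwisted type in $Q_L$ are $[0]^-$ and the classes $[\lambda]^\pm$
with $\lambda+L\in R_L$.
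\end{lem}
\begin{proof}
These classes lie in $Q_L$ by Theorem \ref{TB} and Lemma \ref{Ltri}.
Conversely, let $W\in Q_L\setminus\{[0]^-\}$ be of untwisted type.
Then $W\ne[0]^+$.
Since $W\times W=[0]^+$ by (F1), the rule (F2) excludes $W=[\mu]$.
So $W=[\lambda]^\pm$ with $\lambda\notin L$, and (W1) and (W2) give
$\lambda+L\in R_L$.
\end{proof}

\begin{pro}\label{Ptw}
There is a class of twisted type in $Q_L$ exactly in the cases {\rm (a)}, {\rm (b)}
and {\rm (c)}.
\end{pro}
\begin{proof}
In case (c) we have $R_L=\emptyset$, so Proposition \ref{P8} and Lemma \ref{Lun}
give a class of twisted type in $Q_L$.

In cases (a) and (b), take $\lambda,\lambda'$ as in Lemma \ref{Lodd}.
By Lemma \ref{Lun} there is $g\in\Aut(V_L^+)$ with $[\lambda]^+\circ g=[0]^-$, and
$W=[\lambda']^+\circ g$ lies in $Q_L$.
By (F1) and (W2), the weights of
\[
[0]^-\times W=([\lambda]^+\times[\lambda']^+)\circ g
\]
lie in $1/2+\Z$.
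If $W$ were of untwisted type, then $W=[\nu]^\pm$ for some $\nu$ by Lemma
\ref{Lun}, and $[0]^-\times W=[\nu]^\mp$ would have integral weights, as $W$ does.
So $W$ is of twisted type.

Conversely, suppose that $[0]^-\circ g=[\chi]^\varepsilon$.
By (W3), $(n,\varepsilon)$ is $(8,-)$ or $(16,+)$.
Thus the classes of twisted type with sign $\varepsilon$ have integral weights, and
those with the other sign have weights in $1/2+\Z$.
The former all lie in $Q_L$ by Lemma \ref{Ltw}.
If $L$ is unimodular, then (c) holds by Proposition \ref{P16}.
Assume that $L\ne L^*$.
We claim:
\begin{equation}\label{Eclaim}
\begin{minipage}{0.8\textwidth}
$2L^*\subset L$, all norms in $L^*$ are integers, and $\lambda+L\in R_L$ for every
$\lambda\in L^*\setminus L$ of even norm.
\end{minipage}
\end{equation}
If there were $\mu\in L^*\setminus(L/2)$, then by (F2) the class
$[\chi]^\varepsilon$ would occur in the square of $[\mu]\circ g$, contrary to (F3).
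So $2L^*\subset L$.
For $\lambda\in L^*\setminus L$, the rule (F1) gives
$[\chi]^\varepsilon\times([\lambda]^+\circ g)=[\lambda]^-\circ g$.
By (F3), one of $[\lambda]^\pm\circ g$ is of twisted type, so
$\ip\lambda\lambda\in\Z$ by (W2).
If $\ip\lambda\lambda$ is even, then this class has integral weights and hence lies
in $Q_L$.
So one of $[\lambda]^\pm$ lies in $Q_L$, and $\lambda+L\in R_L$ by Lemma \ref{Lun}.
This proves (\ref{Eclaim}).

Now the terms in (\ref{EMilgram}) are $\pm1$ and their sum exceeds $1$.
So some non-zero coset has even norm, and $R_L\neq\emptyset$.
By Theorem \ref{TB}, $L=L_B(C)$ for a doubly even code $C$.
We apply (\ref{Eclaim}) once more, to the vector $\beta\in L^*\setminus L$.
Since $2\beta\in L$, we have $\Omega_n\in C$, which is (a) when $n=8$.
When $n=16$, the norm of $\beta$ is $2$.
Then $\beta+L\in R_L$, and (b) holds by Lemma \ref{LRM}.
\end{proof}

\begin{note}
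The fusion argument for (\ref{Eclaim}) is adapted from the proof of
\cite[Proposition 4.2]{Sh2} and from \cite[Section 3.3]{LS}.
Its second application, to $\beta$, is what makes the weight enumerator of $C$
unnecessary.
\end{note}

\begin{thm}\label{Torbit}
Let $L$ be an even lattice of rank $n$, and put
\[
Q_L^0=\{[0]^-\}\cup
\{[\lambda]^\pm\mid\lambda\in L^*\cap(L/2),\ |(\lambda+L)_2|=2n+|L_2|\}.
\]
\begin{enumerate}[{\rm (1)}]
\item In cases {\rm (a)} and {\rm (c)}, $Q_L=Q_L^0\cup\{[\chi]^-\mid\chi\in X_L\}$.
\item In case {\rm (b)}, $Q_L=Q_L^0\cup\{[\chi]^+\mid\chi\in X_L\}$.
\item In all other cases, $Q_L=Q_L^0$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{Lun}, $Q_L^0$ is the set of classes of untwisted type in $Q_L$.
Proposition \ref{Ptw} tells when there are other classes.
Their sign is then fixed by (W3), and every $\chi\in X_L$ occurs by Lemma
\ref{Ltw}.
\end{proof}

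\begin{cor}\label{Cextra}
For an even lattice $L$, we have $\Aut(V_L^+)\neq H_L$ precisely when $L$ is
obtained by Construction B or $L\cong E_8$.
\end{cor}
\begin{proof}
By Lemma \ref{Lstab}, $\Aut(V_L^+)\ne H_L$ means that $|Q_L|>1$.
Since $R_L\ne\emptyset$ in cases (a) and (b), Theorem \ref{Torbit} shows that this
holds exactly when $R_L\ne\emptyset$ or $L\cong E_8$.
Now apply Theorem \ref{TB}.
\end{proof}

\end{document}
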